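\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcZ}{\mathcal{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}{\bf Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Anderson--Bernoulli model with rational hopping]{A short proof of localization for the Anderson--Bernoulli model with rational long-range hopping on $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Shi and Zhang proved that the Anderson--Bernoulli model on $\Z$ is localized near the bottom of the spectrum whenever its long-range hopping has a rational Laurent symbol. We give an elementary proof of this theorem in full generality. One application of Sperner's lemma, at a single scale, shows that the transfer matrices expand any given Lagrangian subspace with high probability. Independence carries this estimate to all larger scales. The proof needs no multi-scale analysis, Lifshitz tail estimate or Furstenberg theory.
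\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Localization for Anderson's model \cite{And58} is hardest to prove when the potential takes only two values, because one cannot average over a single site to rule out resonances. For nearest-neighbour hopping, the problem was solved on $\Z$ by Carmona--Klein--Martinelli \cite{CKM87} and on strips by Klein--Lacroix--Speis \cite{KLS90}. Proofs without multi-scale analysis (MSA) were later given in \cite{BDF19,JZ19,GK21} for $\Z$ and by Macera--Sodin \cite{MS22} for strips. All of these start from the theory of random matrix products. In higher dimensions, localization near the edge is proved by MSA, with Sperner-type bounds and unique continuation as the main tools; see \cite{Bou04,BK05,DS20,LZ22,LLZ26}.

For long-range hopping, most results require a regular single-site distribution; see, e.g., \cite{AM93,JM99,JS26}. The Bernoulli case was settled near the edge by Liu--Shi--Zhang \cite{LSZ26} for hopping on $\Z$ with a rational symbol. Their proof has four parts: a quantitative unique continuation principle, an initial estimate based on Floquet--Bloch theory and an uncertainty principle, an MSA with free sites and a Wegner estimate at each scale, and the Peierls argument of \cite{BK05}. It is the only earlier proof known to us.

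In \cite[Remark 2.1]{LSZ26} it is observed that clearing the denominator of the symbol gives a recurrence of finite order, and it is asked whether transfer matrices could provide another proof. The results for strips do not apply as stated, since the off-diagonal coefficients of this recurrence contain both the potential and the energy. Moreover, the leading coefficient may vanish exactly at the spectral edge.

The present paper gives such a proof. It rests on one observation. When the energy $E$ is a small negative power of $n$, the quadratic form of the equation on an interval of length $n$, with zero data at the left end, is positive for \emph{every} configuration of the potential. The Weyl matrix of the interval is then a strictly increasing function of the potential. By Sperner's lemma, it is unlikely to resonate with any prescribed self-adjoint boundary condition. Since this bound is uniform in the boundary condition, it can be applied to successive intervals by conditioning, and no induction on scales is needed.

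Several ingredients are borrowed. The reduction to a finite recurrence, and the idea of exhausting $(0,\delta]$ by intervals that avoid $0$, come from \cite{LSZ26}. Sperner's lemma was brought into this subject by Bourgain \cite{Bou04}, who also applied it to the one-dimensional model in \cite{Bou12}. The decay estimate in Section \ref{sec:initial} uses Widman's hole-filling trick \cite{Wid71}. Negative moments of matrix products are used as in \cite{LeP82,CKM87}, and large deviation bounds on Lagrangian subspaces appear in \cite{KLS90,MS22}, where they are derived from \cite{GM89}. The elimination of the energy follows \cite[Section 2.3]{MS22}.

\subsection{Main results}
Let $\omega_x$, $x\in\Z$, be independent and equal to $0$ or $1$ with probability $\frac12$ each. We study the operator on $\ell^2(\Z)$
\begin{equation}\label{model}
H(\omega)=T+\lambda V(\omega),\qquad (Tu)(x)=\sum_{k\in\Z}f(k)u(x-k),\qquad V(x)=\omega_x,
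\end{equation}
where $\lambda>0$ and $f:\Z\to\C$. The Laurent symbol of $T$ is $F(z)=\sum_k f(k)z^k$, and its Fourier symbol is $\hat f(\theta)=F(e^{2\pi i\theta})$. The hypotheses are those of \cite{LSZ26}:
\begin{itemize}
\item[\textbf{(A1)}] $\hat f$ takes real values;
\item[\textbf{(A2)}] $\hat f$ is real-analytic and not constant;
\item[\textbf{(A3)}] $\min\hat f=0$ and $\max\hat f=1$.
\end{itemize}
We write $T\in\mathscr R$ if \textbf{(A1)} and \textbf{(A2)} hold and $F$ is a rational function. The following is \cite[Theorem 1.1]{LSZ26}.

\begin{thm}\label{thm:main}
Let $T\in\mathscr R$ satisfy \textup{\textbf{(A3)}}, and let $\lambda>0$. There is $\delta=\delta(T,\lambda)>0$ such that, almost surely, the spectrum of $H(\omega)$ in $[0,\delta]$ is pure point and every eigenfunction with eigenvalue in $[0,\delta]$ decays exponentially.
\end{thm}

\begin{rmk}
(1) The hopping may be complex, and $\hat f$ may have several minima of any order. The three classes $\mathscr R_+,\mathscr R_0,\mathscr R_-$ of \cite{LSZ26} are treated together.\\
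(2) As in \cite{LSZ26}, the decay rate obtained is uniform on compact subsets of $(0,\delta]$. Unlike the MSA of that paper, our method is confined to one dimension.\\
(3) Apart from standard facts of analysis and probability, the only result we quote is Sperner's lemma \cite{Spe28}: a subset of $\{0,1\}^k$ containing no two distinct comparable elements has at most $\binom{k}{\lfloor k/2\rfloor}\le 2^k/\sqrt{k+1}$ elements.
\end{rmk}

\subsection{Organization of the paper}
Section \ref{sec:transfer} constructs the transfer matrices and proves two deterministic inequalities. Section \ref{sec:initial} contains the main estimate, at the initial scale. Section \ref{sec:large} extends it to large scales, and Section \ref{sec:loc} deduces Theorem \ref{thm:main}. Appendix \ref{app} recalls the proof of Shnol's lemma.

\subsection{Notations}
\begin{itemize}
\item Constants $C,c>0$ may change from line to line and depend only on $T$ and $\lambda$, unless stated otherwise.
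\item Intervals of sites $[a,b)$ are taken in $\Z$, and $\|v\|_\Lambda^2=\sum_{x\in\Lambda}|v(x)|^2$. Inner products are linear in the second argument.
\item A function $h(z)=\sum_k h_kz^k$ analytic near the unit circle is identified with the operator $(hv)(x)=\sum_k h_kv(x-k)$, and $h^*(z)=\sum_k\overline{h_k}z^{-k}$. These operators act on polynomially bounded sequences and multiply as their symbols do. Laurent polynomials act on all sequences.
\item For a matrix $A$ and a subspace $Y\neq\{0\}$, we put $m(A,Y)=\min\{\|AU\|:U\in Y,\ \|U\|=1\}$.
\end{itemize}

\section{The transfer matrices and unique continuation}\label{sec:transfer}

We begin with the Fej\'er--Riesz factorization of the symbol.

\begin{lem}\label{lem:factor}
There are polynomials $p(z)=\sum_{j=0}^dp_jz^j$ and $q(z)=\sum_{j=0}^dq_jz^j$, with $d=\max\{\deg p,\deg q\}\ge1$, such that $F=p^*p/(q^*q)$, $p$ has no zero in $|z|<1$, and $q$ has no zero in $|z|\le1$. Moreover, for some Laurent polynomials $\alpha,\beta$,
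\begin{equation}\label{bezout}
\alpha q+\beta p^*p=1.
\end{equation}
\end{lem}

\begin{proof}
The function $F$ is finite and nonnegative on the unit circle. So its zeros and poles in $\C\setminus\{0\}$ are symmetric under $z\mapsto1/\bar z$, and its zeros on the circle have even order. Let the zeros of $q$ be the poles of $F$ in $1<|z|<\infty$. Let the zeros of $p$ be the zeros of $F$ in this region, together with those on the circle taken with half their multiplicity. Then $Fq^*q/(p^*p)$ is a monomial that is positive on the circle. It is therefore a positive constant, which we absorb into $p$. We have $d\ge1$ since $F$ is not constant.

In $\C\setminus\{0\}$, the zeros of $p^*p$ are zeros of $F$, while those of $q$ are poles of $F$. Hence $q$ and $p^*p$ are coprime in $\C[z,z^{-1}]$, which gives \eqref{bezout}.
\end{proof}

Put $W(x)=\lambda\omega_x-E$. If $u$ is polynomially bounded and $Hu=Eu$, then $v=q^{-1}u$ is polynomially bounded and
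\begin{equation}\label{eq}
p^*pv+q^*Wqv=0.
\end{equation}
From now on, a \emph{solution} is any sequence $v:\Z\to\C$ satisfying \eqref{eq}.

To write \eqref{eq} as a first-order system, set
\[
\xi_x=\xi_x(v)=\big(v(x-1),\dots,v(x-d)\big),\qquad
g_j(x)=\overline{p_j}\,(pv)(x)+\overline{q_j}\,W(x)(qv)(x).
\]
Then \eqref{eq} reads $\sum_{j=0}^dg_j(x+j)=0$ for all $x$. This holds if and only if there are vectors $\eta_x=(\eta_x^1,\dots,\eta_x^d)\in\C^d$ with
\begin{equation}\label{system}
\eta_{x+1}^{j+1}-\eta_x^j=g_j(x),\qquad 0\le j\le d,
\end{equation}
where $\eta_x^0=\eta_x^{d+1}=0$ by convention. Indeed, the equations with $j\ge1$ are equivalent to
\begin{equation}\label{eta}
\eta_x^j=-\sum_{i=j}^dg_i(x+i-j),\qquad 1\le j\le d,
\end{equation}
and the equation with $j=0$ then becomes \eqref{eq}. We call $U_x=(\xi_x,\eta_x)\in\C^{2d}$ the \emph{state} of the solution at $x$.

For any sequence $\phi$, multiplying \eqref{system} by $\overline{\phi(x-j)}$ and summing over $j$ gives Green's identity
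\begin{equation}\label{green}
\big(\overline{p\phi}\cdot pv+W\,\overline{q\phi}\cdot qv\big)(x)
=\langle\xi_{x+1}(\phi),\eta_{x+1}\rangle-\langle\xi_x(\phi),\eta_x\rangle .
\end{equation}
Let $J$ be the unitary map $(\xi,\eta)\mapsto(\eta,-\xi)$, so that $\langle U',JU\rangle=\langle\xi',\eta\rangle-\langle\eta',\xi\rangle$.

\begin{lem}\label{lem:transfer}
There are $E_0\in(0,1]$ and a $2d\times2d$ matrix $A(w)$, rational in $w$, with the following properties for $0<E\le E_0$. The system \eqref{system} at the site $x$ is equivalent to $U_{x+1}=A(W(x))U_x$, and $A=A(W(x))$ satisfies
\begin{equation}\label{Abound}
A^*JA=J,\qquad \|A^{-1}\|=\|A\|\le C/E.
\end{equation}
\end{lem}

\begin{proof}
The equation with $j=d$ is $g_d(x)=-\eta_x^d$. The coefficient of $v(x)$ in it is $\kappa(W(x))$, where
\[
\kappa(w)=\overline{p_d}\,p_0+w\,\overline{q_d}\,q_0 .
\]
This affine function is not identically zero, because $p_0q_0\ne0$ and $(p_d,q_d)\neq(0,0)$. Hence $|\kappa(-E)|$ and $|\kappa(\lambda-E)|$ are at least $cE$ for $0<E\le E_0$, if $E_0$ is small. So this equation determines $v(x)$, and thus $\xi_{x+1}$, from an arbitrary $U_x$. The equations with $j<d$ then determine $\eta_{x+1}$. The resulting matrix $A(w)$ is a matrix polynomial divided by $\kappa(w)$, whence $\|A\|\le C/E$.

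The left side of \eqref{green} is a Hermitian form in $(\phi,v)$. Apply \eqref{green}, in both orders, to two sets of data satisfying \eqref{system} at $x$. This shows that $\langle U'_{x+1},JU_{x+1}\rangle=\langle U'_x,JU_x\rangle$. Thus $A^*JA=J$ and $A^{-1}=J^{-1}A^*J$.
\end{proof}

For $0<E\le E_0$ and each $x$, the map $v\mapsto U_x$ is therefore a bijection from the solutions onto $\C^{2d}$. We denote by $A_{x,y}$ the matrix taking $U_x$ to $U_y$. For $x<y$, both $A_{x,y}$ and $A_{y,x}=A_{x,y}^{-1}$ depend only on $E$ and the potential in $[x,y)$. A subspace $Y\subset\C^{2d}$ is \emph{Lagrangian} if $JY=Y^\perp$, that is, if $\dim Y=d$ and $JY\perp Y$. By \eqref{Abound}, each $A_{x,y}$ maps Lagrangian subspaces to Lagrangian subspaces.

The first inequality below, together with \eqref{Abound}, is all the unique continuation we need. The second is an inequality of Poincar\'e type.

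\begin{lem}\label{lem:det}
\textup{(1)} There is an integer $r=r(T)\ge1$ such that, for all $0<E\le E_0$, all $\omega$ and all $a\in\Z$, every solution satisfies
\begin{equation}\label{observe}
\|U_a\|\le C\|qv\|_{[a-r,a+r)} .
\end{equation}
\textup{(2)} For every sequence $v$ and all integers $a<b$,
\begin{equation}\label{poincare}
\|v\|_{[a-d,b)}\le C(b-a)^d\big(\|\xi_a(v)\|+\|pv\|_{[a,b)}\big).
\end{equation}
\end{lem}

\begin{proof}
(1) By \eqref{eta}, $\|U_a\|\le C\|v\|_{[a-d,a+d)}$. By \eqref{bezout} and \eqref{eq}, $v=(\alpha-\beta q^*W)(qv)$. The operator $\alpha-\beta q^*W$ has fixed finite range and uniformly bounded entries, and \eqref{observe} follows.

(2) Let $\tilde v=v\mathbf 1_{[a,\infty)}$, so that $\|p\tilde v\|_{[a,b)}\le\|pv\|_{[a,b)}+C\|\xi_a(v)\|$. For $x\ge a$ we have $v(x)=\sum_{k=0}^{x-a}h_k\,(p\tilde v)(x-k)$, where the $h_k$ are the Taylor coefficients of $1/p$. Up to a constant, $1/p$ is a product of at most $d$ factors $(1-\zeta z)^{-1}$ with $|\zeta|\le1$. Thus $|h_k|\le C(k+1)^{d-1}$, and Young's inequality gives \eqref{poincare}.
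\end{proof}

\section{The initial scale: monotonicity and Sperner's lemma}\label{sec:initial}

For a large integer $n$, set
\[
I_n=[n^{-4d},n^{-3d}]\subset(0,E_0],\qquad K=n^{5d}.
\]
By \eqref{Abound}, $\|A_{x,y}\|\le K^{|x-y|}$ for all $E\in I_n$.

\begin{thm}\label{thm:initial}
There are $c_0,C_0,n_0>0$, depending only on $T$ and $\lambda$, such that for all $n\ge n_0$, all $E\in I_n$ and every Lagrangian subspace $Y$,
\[
\P\big(m(A_{0,n},Y)<e^{c_0n}\big)\le C_0n^{-1/4}.
\]
\end{thm}

\begin{proof}
A \emph{block} is one of the intervals $[2ri,2r(i+1))$, $i\in\Z$, contained in $[0,n)$. Throughout the proof, $n$ is large in terms of $T$ and $\lambda$ only.

\medskip\noindent\textbf{(Step 1: construct the Weyl matrix.)}
For $0\le a\le n$ and arbitrary sequences $\phi,v$, define
\[
\mcE_a(\phi,v)=\sum_{a\le x<n}\big(\overline{p\phi}\cdot pv+W\,\overline{q\phi}\cdot qv\big)(x),\qquad
t_a(v)=\sum_{a\le x<n}\big(|pv|^2+\lambda V|qv|^2\big)(x).
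\]
We write $\mcE_a(v)=\mcE_a(v,v)=t_a(v)-E\|qv\|_{[a,n)}^2$. By \eqref{poincare},
\[
E\|qv\|_{[a,n)}^2\le CEn^{2d}\big(\|\xi_a(v)\|^2+t_a(v)\big),
\]
and $En^{2d}\le n^{-d}$. Hence, for every $\omega$ and every sequence $v$,
\begin{equation}\label{coercive}
2\mcE_a(v)\ge t_a(v)-\|\xi_a(v)\|^2 .
\end{equation}

Let $\mcZ=\mcZ(\omega)$ be the $d$-dimensional space of solutions with $\eta_n=0$. Summing \eqref{green} gives
\begin{equation}\label{greenZ}
\mcE_a(\phi,v)=-\langle\xi_a(\phi),\eta_a\rangle\qquad\text{for $v\in\mcZ$ and any $\phi$.}
\end{equation}
Suppose that $v\in\mcZ$ and $\xi_0=0$. Then $t_0(v)=0$ by \eqref{greenZ} and \eqref{coercive}, so $\xi_n=0$ by \eqref{poincare}. Thus $U_n=0$ and $v=0$. It follows that $v\mapsto\xi_0$ is a bijection from $\mcZ$ onto $\C^d$, and we can define a $d\times d$ matrix $M=M(\omega)$ by
\[
\eta_0=-M\xi_0\qquad\text{for } v\in\mcZ.
\]
By \eqref{greenZ}, $\langle\xi_0(v'),M\xi_0(v)\rangle=\mcE_0(v',v)$ for $v,v'\in\mcZ$, so $M$ is Hermitian. If $v\in\mcZ$ and $\xi_0(\phi)=0$, then \eqref{greenZ} and \eqref{coercive} give $\mcE_0(v+\phi)=\mcE_0(v)+\mcE_0(\phi)\ge\mcE_0(v)$. Therefore
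\begin{equation}\label{variational}
\langle\xi,M\xi\rangle=\min\{\mcE_0(\phi):\xi_0(\phi)=\xi\},
\end{equation}
and the minimum is attained in $\mcZ$. It is at least $-\frac12\|\xi\|^2$ by \eqref{coercive}. It is at most $C\|\xi\|^2$, as one sees by taking $\phi$ supported in $[-d,0)$. Hence $\|M\|\le C$.

\medskip\noindent\textbf{(Step 2: expansion away from the graph of $-M$.)}
Let $v\in\mcZ$ and $t_a=t_a(v)$. The numbers $t_a$ are nonnegative and nonincreasing in $a$. By \eqref{coercive} and \eqref{greenZ},
\[
t_a\le2\|\xi_a\|\|\eta_a\|+\|\xi_a\|^2\le2\|U_a\|^2 .
\]
In particular, $t_0\le C\|\xi_0\|^2$. Call a block a \emph{barrier} if $\omega\equiv1$ on it. For a barrier $[a-r,a+r)$, \eqref{observe} yields
\begin{equation}\label{hole}
t_{a+r}\le t_a\le2\|U_a\|^2\le C(t_{a-r}-t_{a+r}).
\end{equation}
Hence $t_{a+r}\le\vartheta t_{a-r}$, where $\vartheta=C/(C+1)<1$. Suppose that there are $N\ge1$ barriers, the last being $[a-r,a+r)$. Then \eqref{poincare} and \eqref{hole} give
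\[
\|\xi_n\|^2\le Cn^{2d}\big(\|\xi_a\|^2+t_a\big)\le Cn^{2d}\,t_{a-r}\le Cn^{2d}\vartheta^{N-1}\|\xi_0\|^2 .
\]
The number $N$ is binomial, with $\lfloor n/(2r)\rfloor$ trials and success probability $2^{-2r}$. By Chebyshev's inequality, $N\ge cn$ outside an event of probability at most $C/n$. Outside that event we thus have, for a suitable $c_0>0$,
\[
\|\xi_n\|\le e^{-2c_0n}\|\xi_0\|\qquad\text{for all }v\in\mcZ .
\]

Now consider an arbitrary solution, with states $U_x=(\xi_x,\eta_x)$, and put $\zeta=\eta_0+M\xi_0$. Take the element of $\mcZ$ with $U'_0=(\zeta,-M\zeta)$. Since $M$ is Hermitian and $\eta'_n=0$,
\[
\|\zeta\|^2=\langle U_0',JU_0\rangle=\langle U_n',JU_n\rangle=\langle\xi_n',\eta_n\rangle\le e^{-2c_0n}\|\zeta\|\,\|U_n\|.
\]
We conclude that, with probability at least $1-C/n$,
\begin{equation}\label{expand}
\|A_{0,n}(\xi,\eta)\|\ge e^{2c_0n}\|\eta+M\xi\|\qquad\text{for all }(\xi,\eta)\in\C^{2d}.
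\end{equation}

\medskip\noindent\textbf{(Step 3: strict monotonicity of $M$.)}
Suppose that $\omega'\ge\omega$, and that $\omega'\equiv1$ and $\omega\equiv0$ on some block $\Lambda=[a-r,a+r)\subset[0,\sqrt n)$. Given $\xi$, take $v'\in\mcZ(\omega')$ with $\xi_0(v')=\xi$, and use it as a trial sequence in \eqref{variational} for $\omega$. Together with \eqref{observe}, this gives
\[
\langle\xi,M(\omega')\xi\rangle-\langle\xi,M(\omega)\xi\rangle
\ge\lambda\|qv'\|_\Lambda^2\ge c\|U_a'\|^2\ge cK^{-2\sqrt n}\|\xi\|^2 .
\]
Since $\log K=5d\log n$, we obtain
\begin{equation}\label{monotone}
M(\omega')\ge M(\omega)+3\varepsilon,\qquad\text{where }\varepsilon=\exp(-n^{2/3}).
\end{equation}

\medskip\noindent\textbf{(Step 4: apply Sperner's lemma.)}
Let $D\subset\C^d$ be the image of $Y$ under $(\xi,\eta)\mapsto\xi$, and let $\Pi$ be the orthogonal projection onto $D$. Since $Y$ is Lagrangian,
\[
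\langle\xi',\eta\rangle=\langle\eta',\xi\rangle\qquad\text{for }(\xi,\eta),(\xi',\eta')\in Y.
\]
In particular, $(0,\eta)\in Y$ implies $\Pi\eta=0$. So the formula $B\xi=\Pi\eta$, for $(\xi,\eta)\in Y$, defines a non-random Hermitian operator $B$ on $D$. Let $\nu_j(\omega)$, $1\le j\le\dim D$, be the eigenvalues of $B+\Pi M(\omega)$ on $D$, in increasing order. In the situation of Step 3, \eqref{monotone} and the min-max principle give $\nu_j(\omega')\ge\nu_j(\omega)+3\varepsilon$.

Let $\mcS$ be the set of blocks in $[0,\sqrt n)$ on which $\omega$ is constant. Condition on $\mcS$ and on the values of $\omega$ outside these blocks. The remaining randomness is uniformly distributed on $\{0,1\}^{\mcS}$. By the previous paragraph, the subset of $\{0,1\}^{\mcS}$ on which $|\nu_j|\le\varepsilon$ contains no two distinct comparable elements. By Sperner's lemma, its conditional probability is at most $(1+\#\mcS)^{-1/2}$.

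The number $\#\mcS$ is binomial, with $\lfloor\sqrt n/(2r)\rfloor$ trials and success probability $2^{1-2r}$. So $\#\mcS\ge c\sqrt n$ outside an event of probability at most $Cn^{-1/2}$. Summing over $j\le d$, we find that, with probability at least $1-Cn^{-1/4}$, all the $|\nu_j|$ exceed $\varepsilon$. In that case
\begin{equation}\label{transversal}
\|\eta+M\xi\|\ge\|(B+\Pi M)\xi\|\ge\varepsilon\|\xi\|\qquad\text{for all }(\xi,\eta)\in Y.
\end{equation}

When both \eqref{expand} and \eqref{transversal} hold, every $U=(\xi,\eta)\in Y$ satisfies
\[
\|U\|\le\|\eta+M\xi\|+(1+\|M\|)\|\xi\|\le C\varepsilon^{-1}\|\eta+M\xi\|\le C\varepsilon^{-1}e^{-2c_0n}\|A_{0,n}U\|.
\]
Since $C\varepsilon^{-1}\le e^{c_0n}$, the theorem follows.
\end{proof}

\section{The large scale: large deviations}\label{sec:large}

Choose $n_1\ge\max\{n_0,3\}$, depending only on $T$ and $\lambda$, such that
\begin{equation}\label{rho}
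\rho:=\exp\Big(-\frac{c_0}{5d\log n}\Big)+eC_0n^{-1/4}<1\qquad\text{for all }n\ge n_1 .
\end{equation}
In this section $n\ge n_1$ is fixed, and constants may also depend on $n$.

\begin{thm}\label{thm:ldt}
There are $\gamma,L_0>0$ such that for all $L\ge L_0$, all $E\in I_n$ and every Lagrangian subspace $Y$,
\[
\P\big(m(A_{0,L},Y)<e^{\gamma L}\big)\le e^{-\gamma L}.
\]
\end{thm}

\begin{proof}
Let $s=(n\log K)^{-1}$. For $0\le k\le n$ we always have $m(A_{0,k},Y)^{-s}\le K^{ns}=e$. Theorem \ref{thm:initial} therefore gives
\[
\E\,m(A_{0,n},Y)^{-s}\le e^{-c_0ns}+eC_0n^{-1/4}=\rho
\]
for every Lagrangian $Y$. Next,
\[
m(A_{0,x+n},Y)\ge m(A_{x,x+n},A_{0,x}Y)\,m(A_{0,x},Y)\qquad\text{for }x\ge0,
\]
and the Lagrangian subspace $A_{0,x}Y$ is independent of $A_{x,x+n}$. Conditioning repeatedly, we get $\E\,m(A_{0,L},Y)^{-s}\le e\rho^{\lfloor L/n\rfloor}$. By Markov's inequality, the claim holds for any $\gamma>0$ with $(1+s)\gamma<n^{-1}\log(1/\rho)$.
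\end{proof}

Fix an integer $\tau$ with $e^{\gamma(\tau-1)}\ge2K$. Let $\mcB_L(x)$ be the random set of energies $E\in I_n$ for which some nonzero solution satisfies
\begin{equation}\label{bad}
\|U_{x-\tau L}\|^2+\|U_{x+L}\|^2\le\tfrac14e^{2\gamma L}\|U_x\|^2 .
\end{equation}
This set depends only on the potential in $[x-\tau L,x+L)$.

\begin{thm}\label{thm:bad}
For all $L\ge L_0$, $x\in\Z$ and $E\in I_n$, we have $\P(E\in\mcB_L(x))\le2e^{-\gamma L}$.
\end{thm}

\begin{proof}
We may assume $x=0$. Put $A=A_{-\tau L,0}$, $Y_0=\C^d\times\{0\}$ and $Y=AY_0$. Then $Y$ is Lagrangian and independent of $A_{0,L}$. By Theorem \ref{thm:ldt}, with probability at least $1-2e^{-\gamma L}$,
\[
m(A,Y_0)\ge e^{\gamma\tau L}\qquad\text{and}\qquad m(A_{0,L},Y)\ge e^{\gamma L}.
\]
Assume these two bounds. For any solution, write $U_0=U^\parallel+U^\perp$ with $U^\parallel\in Y$ and $U^\perp\in Y^\perp=JY$. Then $U^\perp=JAX$ for some $X\in Y_0$ with $\|X\|\le e^{-\gamma\tau L}\|U^\perp\|$, and
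\[
\|U^\perp\|^2=\langle U_0,U^\perp\rangle=\langle AU_{-\tau L},JAX\rangle=\langle U_{-\tau L},JX\rangle .
\]
Hence $\|U^\perp\|\le e^{-\gamma\tau L}\|U_{-\tau L}\|$. On the other hand,
\[
e^{\gamma L}\|U^\parallel\|\le\|A_{0,L}U^\parallel\|\le\|U_L\|+K^L\|U^\perp\|.
\]
By the choice of $\tau$, it follows that
\[
\|U_0\|\le e^{-\gamma L}\|U_L\|+2K^L\|U^\perp\|\le e^{-\gamma L}\big(\|U_L\|+\|U_{-\tau L}\|\big).
\]
This rules out \eqref{bad} for a nonzero solution.
\end{proof}

\section{Elimination of the energy and proof of the localization}\label{sec:loc}

The next lemma adapts an argument of Macera--Sodin \cite[Section 2.3]{MS22}. Constants may still depend on $n$.

\begin{lem}\label{lem:double}
Let $n\ge n_1$, $L\ge L_0$ and $|x|\ge(\tau+1)L$. Then
\[
\P\big(\mcB_L(0)\cap\mcB_L(x)\neq\varnothing\big)\le CLe^{-\gamma L}.
\]
\end{lem}

\begin{proof}
An energy $E\in I_n$ lies in $\mcB_L(x)$ exactly when the least eigenvalue of
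\[
G(E)=A_{x,x-\tau L}^*A_{x,x-\tau L}+A_{x,x+L}^*A_{x,x+L}-\tfrac14e^{2\gamma L}
\]
is nonpositive. In particular, $\mcB_L(x)$ is closed. By Lemma \ref{lem:transfer}, $\det G(E)$ is a rational function of the real variable $E$, of degree at most $CL$. If it vanishes identically, then $\mcB_L(x)=I_n$. Otherwise it has at most $CL$ zeros, and these include every boundary point of $\mcB_L(x)$ in the interior of $I_n$. In both cases, $\mcB_L(x)$ is a union of at most $CL$ closed intervals, some of which may be points. The same holds for $\mcB_L(0)$.

If the two sets meet, then one of them contains an endpoint of an interval of the other. The two sets are independent, because $|x|\ge(\tau+1)L$. We condition on each set in turn and apply Theorem \ref{thm:bad} to its endpoints. This gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\delta=n_1^{-3d}$. Since $(n+1)^3\le n^4$ for $n\ge3$, the intervals $I_n$ with $n\ge n_1$ cover $(0,\delta]$.

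Fix $n\ge n_1$ and put $L(x)=\lfloor|x|/(\tau+1)\rfloor$. By Lemma \ref{lem:double} and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{disjoint}
\mcB_{L(x)}(0)\cap\mcB_{L(x)}(x)=\varnothing\qquad\text{for all large }|x|.
\end{equation}
Fix such an $\omega$. Let $E\in I_n$, and let $u\ne0$ be a polynomially bounded sequence with $Hu=Eu$. The solution $v=q^{-1}u$ has polynomially bounded states $U_x$, and $U_0\neq0$. Hence $E\in\mcB_L(0)$ for all large $L$. By \eqref{disjoint}, $E\notin\mcB_{L(x)}(x)$ for all large $|x|$, so
\[
\|U_x\|^2\le4e^{-2\gamma L(x)}\big(\|U_{x-\tau L(x)}\|^2+\|U_{x+L(x)}\|^2\big).
\]
The last factor grows at most polynomially in $|x|$. Thus $U_x$ decays exponentially, and so does $u=qv$.

Now take the intersection of these almost sure events over $n\ge n_1$. On it, for every $E\in(0,\delta]$, every polynomially bounded $u$ with $Hu=Eu$ decays exponentially. This applies in particular to all eigenfunctions with eigenvalue in $(0,\delta]$. By Lemma \ref{lem:shnol}, it also shows that spectrally almost every $E\in(0,\delta]$ is an eigenvalue. There are only countably many eigenvalues, so the spectrum in $(0,\delta]$ is pure point. Finally, $0$ is not an eigenvalue: as $\hat f>0$ almost everywhere, $\langle u,Hu\rangle\ge\langle u,Tu\rangle>0$ for every nonzero $u\in\ell^2(\Z)$.
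\end{proof}

\appendix
\section{Shnol's lemma}\label{app}

The following fact is classical; see \cite{Han19} for long-range operators. We include the usual proof.

\begin{lem}\label{lem:shnol}
Let $H$ be a self-adjoint operator on $\ell^2(\Z)$ with $|H(x,y)|\le Ce^{-c|x-y|}$. Outside a Borel set of energies with zero spectral projection, the equation $Hu=Eu$ is satisfied by some $u\neq0$ with $|u(x)|=O(1+|x|)$.
\end{lem}

\begin{proof}
Write $\langle x\rangle=1+|x|$ and $\mu_{x,y}(S)=\langle\delta_x,\mathbf 1_S(H)\delta_y\rangle$, and let $\mu=\sum_x\langle x\rangle^{-2}\mu_{x,x}$. This is a finite measure, and $\mu(S)=0$ if and only if $\mathbf 1_S(H)=0$. By the Cauchy--Schwarz inequality, $|\mu_{x,y}(S)|\le\langle x\rangle\langle y\rangle\mu(S)$. So the densities $\Phi_E(x,y)=\frac{d\mu_{x,y}}{d\mu}(E)$ exist and satisfy, for $\mu$-almost every $E$ and all $x,y$,
\[
|\Phi_E(x,y)|\le\langle x\rangle\langle y\rangle,\qquad
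\sum_{x'}\langle x'\rangle^{-2}\Phi_E(x',x')=1,\qquad
\sum_{x'}H(x,x')\Phi_E(x',y)=E\Phi_E(x,y).
\]
The last identity follows from $\sum_{x'}H(x,x')\mu_{x',y}(S)=\int_SE\,d\mu_{x,y}(E)$ by dominated convergence. Choose $y$ with $\Phi_E(y,y)\neq0$ and take $u=\Phi_E(\cdot,y)$.
\end{proof}

\end{document}
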